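\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\half}{{\textstyle\frac12}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Shortening products of $\kappa$ classes]{Shortening products of $\kappa$ classes in the\\ tautological ring of $\mathcal M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a monomial $\kappa_{a_1}\cdots\kappa_{a_\ell}$ is a linear combination of monomials with fewer factors in $R^*(\sM_g)$ if and only if $\sum(a_i+2)>g$. This extends a top-degree theorem of Liu and Xu to all degrees, with the optimal range. When $\sum(a_i+1)\geq g$, we give an explicit recursion whose coefficients do not depend on $g$.
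\end{abstract}
\maketitle

\section{Introduction}

Throughout, $g\geq2$ and we work over $\CC$. Let $\pi:\mathcal C_g\to\sM_g$ be the universal curve and put $\psi=c_1(\omega_\pi)$. The classes
$$\kappa_i=\pi_*(\psi^{i+1})$$
generate a subring $R^*(\sM_g)$ of the rational Chow ring, called the tautological ring. Note that $\kappa_{-1}=0$ and $\kappa_0=2g-2$.

We index monomials as in \cite{LX}. For a finitely supported sequence $\m=(m(1),m(2),\dots)$ of nonnegative integers, put
$$\kappa(\m)=\prod_{i\geq1}\kappa_i^{m(i)},\quad |\m|=\sum_i i\,m(i),\quad \|\m\|=\sum_i m(i),\quad \m!=\prod_i m(i)!.$$
Thus $|\m|$ is the degree of $\kappa(\m)$, and we call $\|\m\|$ its \emph{length}. We say that $\kappa(\m)$ is \emph{reducible} if, in $R^*(\sM_g)$, it is a linear combination of monomials of the same degree and smaller length. For a monomial of length one this means that it vanishes.

\subsection{Known reductions}
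Looijenga \cite{Lo} proved that $R^d(\sM_g)=0$ for $d>g-2$ and that $\dim R^{g-2}(\sM_g)\leq1$, and Faber \cite{Fa2} proved that $\kappa_{g-2}\neq0$. The main theorem of Liu and Xu \c.
```

The write-up above broke off, so here is the complete paper.

```latex
\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\m}{{\mathbf m}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\half}{{\textstyle\frac12}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Shortening products of $\kappa$ classes]{Shortening products of $\kappa$ classes in the\\ tautological ring of $\mathcal M_g$}

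\begin{abstract}
We prove that a monomial $\kappa_{a_1}\cdots\kappa_{a_\ell}$ is a linear combination of monomials with fewer factors in $R^*(\sM_g)$ if and only if $\sum(a_i+2)>g$. This extends a top-degree theorem of Liu and Xu to all degrees, with the optimal range. When $\sum(a_i+1)\geq g$, we give an explicit recursion whose coefficients do not depend on $g$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $g\geq2$ and we work over $\CC$. Let $\pi:\mathcal C_g\to\sM_g$ be the universal curve and put $\psi=c_1(\omega_\pi)$. The classes
$$\kappa_i=\pi_*(\psi^{i+1})$$
generate a subring $R^*(\sM_g)$ of the rational Chow ring, called the tautological ring. Note that $\kappa_{-1}=0$ and $\kappa_0=2g-2$.

We index monomials as in \cite{LX}. For a finitely supported sequence $\m=(m(1),m(2),\dots)$ of nonnegative integers, put
$$\kappa(\m)=\prod_{i\geq1}\kappa_i^{m(i)},\quad |\m|=\sum_i i\,m(i),\quad \|\m\|=\sum_i m(i),\quad \m!=\prod_i m(i)!.$$
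Thus $|\m|$ is the degree of $\kappa(\m)$, and we call $\|\m\|$ its \emph{length}. We say that $\kappa(\m)$ is \emph{reducible} if, in $R^*(\sM_g)$, it is a linear combination of monomials of the same degree and smaller length. For a monomial of length one this means that it vanishes.

\subsection{Known reductions}
Looijenga \cite{Lo} proved that $R^d(\sM_g)=0$ for $d>g-2$ and that $\dim R^{g-2}(\sM_g)\leq1$, and Faber \cite{Fa2} proved that $\kappa_{g-2}\neq0$. The main theorem of Liu and Xu \cite[Theorem 1.1]{LX} is an explicit recursion that reduces every $\kappa(\m)$ with $|\m|=g-2$ and $\|\m\|\geq2$. It rests on the intersection number formula conjectured by Faber \cite{Fa}.

Relations of lower degree cannot in general be read off from the top intersections: Pixton \cite{Pi2} has shown that Faber's perfect pairing conjecture fails for $g=25$. The best reduction theorem in arbitrary degree that we know of is due to Kramer, Labib, Lewa\'nski and Shadrin \cite{KLLS}. Their bound for the dimensions of the tautological groups comes from the fact that $\kappa(\m)$ is reducible when
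\begin{equation}\label{eqklls}
|\m|+\|\m\|\geq g.
\end{equation}
For pointed curves of compact type, a bound of this kind was proved by Pandharipande \cite{Pa}, and there it is optimal.

Our main result says exactly which monomials on $\sM_g$ are reducible.

\begin{theorem}\label{main}
The monomial $\kappa(\m)$ is reducible in $R^*(\sM_g)$ if and only if
$$|\m|+2\|\m\|>g.$$
\end{theorem}

So the length allowed by \eqref{eqklls} can be halved.

\begin{corollary}\label{span}
Let $0\leq d\leq g-2$. The least $\ell$ such that $R^d(\sM_g)$ is spanned by monomials of length at most $\ell$ is $\min\{d,\lfloor(g-d)/2\rfloor\}$. For the whole ring $R^*(\sM_g)$, the least such $\ell$ is $\lfloor g/3\rfloor$.
\end{corollary}

The last statement may be compared with the theorem of Morita \cite{Mo} and Ionel \cite{Io}, in which $\lfloor g/3\rfloor$ bounds the indices of the factors instead of their number.

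In the range \eqref{eqklls}, which contains that of Liu and Xu, we also give the reduction explicitly. Define $c(\m)$ for $\m\neq\mathbf 0$ by
\begin{equation}\label{eqc}
\sum_{\m\neq\mathbf 0}c(\m)\frac{\mathbf e^{\m}}{\m!}
=\log\sum_{\m}\frac{(2|\m|+2\|\m\|-1)!!}{\prod_i\big((2i+1)!!\big)^{m(i)}}\,\frac{\mathbf e^{\m}}{\m!},
\qquad \mathbf e^{\m}=\prod_i e_i^{m(i)}.
\end{equation}

\begin{theorem}\label{recur}
If $|\m|+\|\m\|\geq g$, then in $R^*(\sM_g)$ we have
\begin{equation}\label{eqrecur}
\kappa(\m)=\sum_{r=1}^{\|\m\|-1}\frac{(-1)^{\|\m\|-r-1}}{r!}
\sum_{\substack{\m_1+\cdots+\m_r=\m\\ \m_j\neq\mathbf 0}}
\m!\prod_{j=1}^r\frac{c(\m_j)}{\m_j!}\,\kappa_{|\m_j|}.
\end{equation}
\end{theorem}

The only geometric inputs are the Faber--Zagier relations and the nonvanishing of $\kappa_{g-2}$. Section \ref{secfz} puts these relations into a convenient form, and Section \ref{secrec} proves Theorem \ref{recur}. Section \ref{secbes} bounds the order of vanishing of a linear form on polynomials in $\psi$ and $\kappa$. In Section \ref{secproof} we construct linear forms attaining the bound and deduce Theorem \ref{main}.

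\section{The Faber--Zagier relations and critical points}\label{secfz}

For $f=\sum_{i\geq-1}f_it^i$, write $\{f\}=\sum f_i\kappa_i$. For $h\in\CC[[t]]$ with $h(0)\neq0$, put
$$\K(h)=h(0)^{2-2g}\exp\big(-\{\log(h/h(0))\}\big),$$
and let $\K_d(h)\in R^d(\sM_g)\otimes\CC$ be its part of degree $d$. We have $\K(h\tilde h)=\K(h)\K(\tilde h)$ and $\K(-h)=\K(h)$. Let
$$\mathsf A(t)=\sum_{j\geq0}\frac{(6j)!}{(3j)!(2j)!}t^j,\qquad
\mathsf B(t)=\sum_{j\geq0}\frac{(6j)!}{(3j)!(2j)!}\frac{6j+1}{6j-1}t^j,$$
$$\Psi(t)=(1+p_3t+p_6t^2+\cdots)\mathsf A(t)+(p_1+p_4t+p_7t^2+\cdots)\mathsf B(t),$$
and give the variable $p_j$ weight $j$.

\begin{theorem}[Pandharipande--Pixton \cite{PP}]\label{fz}
If $g-1-3d+s$ is negative and even, then every monomial of weight $s$ in the $p_j$ has coefficient zero in $\K_d(\Psi)$.
\end{theorem}

Let $w_0$ be a nondegenerate critical point of a holomorphic function $V(w)$. Let $f(w,t)$ be an \emph{amplitude}, that is, a function holomorphic in $w$ and polynomial in $t$. Choose a coordinate $y$ with $V=V(w_0)+y^2/2$, write $f\,dw=\sum_jc_j(t)y^j\,dy$, and put
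$$h_{w_0}(t)=\sum_{j\geq0}(2j-1)!!\,c_{2j}(t)\,t^j .$$
This is the Laplace expansion at $w_0$ of
$$(2\pi t)^{-1/2}\int e^{-(V-V(w_0))/t}f\,dw.$$
It is defined up to sign, is linear in $f$, and vanishes for $f=tF'-V'F$. If $f(w_0,0)\neq0$, then $\K(h_{w_0})$ is well defined.

The next lemma is the form on $\sM_g$ of a principle established by Janda \cite{Ja}, who credits Zvonkine with the method of obtaining relations near a discriminant. We include a proof.

\begin{lemma}\label{trace}
Let $V_b$ and $f_b$ be defined on an open set $U\subset\CC$ and depend holomorphically on a point $b$ of a complex manifold. Assume that $f_b(w,0)$ has no zeros, and that the set $\{(b,w):V_b'(w)=0\}$ is proper over the parameter space. Then for each $d$ there is a holomorphic function of $b$ which equals
$$\sum_{V_b'(w_0)=0}\K_d(h_{w_0})$$
whenever all critical points of $V_b$ are nondegenerate.
\end{lemma}

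\begin{proof}
We work locally in $b$, replace $U$ by small discs around the critical points, and enlarge the family by adding $\lambda_1w+\lambda_2w^2+\lambda_3w^3$ to $V_b$, with small $\lambda_j$. The parameters for which $V'$ has a multiple zero now lie in a hypersurface. Those for which it has a zero of order at least three have codimension at least two. By Riemann's extension theorems, it suffices to show that the sum over two critical points stays bounded as they merge into a double zero of $V'$.

Near such a zero there is a coordinate $c$, holomorphic in the parameters, with $V=c^3/3-\eta^2c+\mathrm{const}$, where $\eta^2$ is holomorphic in the parameters. Write $f\,dw=\tilde f\,dc$. Dividing repeatedly by $c^2-\eta^2$ and replacing $(c^2-\eta^2)F$ by $tF'$, we may replace $\tilde f$ by $a(t)+\tilde a(t)c$. Here $a,\tilde a$ are power series in $t$ with holomorphic coefficients, and $a(0)\neq0$.

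At $c=\eta$, the amplitude $1$ gives $(2\eta)^{-1/2}\mathsf A(\tau)$ with $\tau=t/(576\eta^3)$, as one sees by expanding $e^{-(c-\eta)^3/3t}$. Differentiating $\int e^{-V/t}dc$ with respect to $\eta^2$ shows that the amplitude $c$ gives $-\eta(2\eta)^{-1/2}\mathsf B(\tau)$. Hence
$$h_\eta=(2\eta)^{-1/2}\big(a(t)\mathsf A(\tau)-\eta\,\tilde a(t)\mathsf B(\tau)\big)=(2\eta)^{-1/2}a(0)\Psi(\tau),$$
where each $p_j$ is $\eta^j$ times a holomorphic function of the parameters. A monomial of weight $s$ thus contributes $\eta^{g-1-3d+s}$ times a holomorphic function to $\K_d(h_\eta)$. Negative even powers of $\eta$ do not occur, by Theorem \ref{fz}, and odd powers cancel in $\K_d(h_\eta)+\K_d(h_{-\eta})$.
\end{proof}

\section{An explicit recursion}\label{secrec}

Put $E=y^2/2$. To a series $h=\sum_{j\geq-1}h_jt^j$ we attach
$$x_h=\sum_j\frac{h_j}{(2j+1)!!}\,y^{2j+1},\qquad\text{so that}\qquad \frac{dx_{th}}{dE}=x_h .$$
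In this section all amplitudes are $1$. If $w_\pm$ are the two solutions of $V(w)=V(w_0)+E$ near $w_0$, then $h=h_{w_0}$ is determined by
\begin{equation}\label{eqwidth}
(w_+-w_-)^2=4x_h^2 .
\end{equation}

\begin{proposition}\label{poly}
Let $v(z)=v_1z+\cdots+v_Jz^J$ with $J\geq2$, and let $h$ be the series of $V=v(w^2)$ at $w=0$. Then $\K_d(h)$ is a polynomial in $v_1,\dots,v_J$.
\end{proposition}

\begin{proof}
A priori $\K_d(h)$ is a polynomial in $v_1^{\pm1},v_2,\dots,v_J$. Let $G(v)$ be the sum of $\K_d(h_{w_0})$ over the nonzero critical points of $V$, for generic $v$. By Lemma \ref{trace}, $\K_d(h)+G$ extends holomorphically to $\{v_J\neq0\}$.

Now apply the lemma to $v(w^2)+q/w^2$ on $\CC^*$. We get a function $T(v,q)$, holomorphic for $qv_J\neq0$. Fix $v$ such that all critical points of $V$ are nondegenerate, and let $q\to0$. Four critical points, with $w^4\sim q/v_1$, tend to $0$. The contribution of the others tends to $G(v)$.

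For small $E$ and $q$, let $z_\pm$ be the two small roots of $zv(z)-Ez+q$. By Weierstrass preparation, $z_++z_-$ is holomorphic in $(E,q,v)$ and $z_+z_-$ is $q$ times a holomorphic unit. At each of the four critical points, the squared width of the level $E$ is
$$(w_+-w_-)^2=z_++z_-\pm2\sqrt{z_+z_-}.$$
This is holomorphic in $(E,\sqrt q,v)$, with a simple zero in $E$ at the critical value. At $q=0$ it equals $v^{-1}(E)$, one quarter of the squared width for $V$ at $0$. By \eqref{eqwidth}, each of the four series tends to $\pm h/2$ coefficientwise. Hence
$$T(v,q)\longrightarrow4\cdot2^{2g-2}\,\K_d(h)+G(v),$$
locally uniformly in $v$. So $T$ extends across $q=0$ outside a set of codimension two, and therefore to all of $\{v_J\neq0\}$. Thus $2^{2g}\K_d(h)+G$ is holomorphic there too. Subtracting, we see that $\K_d(h)$ has no pole along $v_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recur}]
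Take $V=\lambda w^2/2+\sum_{i=1}^{J-1}e_iw^{2i+2}/(2i+1)!!$ with $J$ large. For $\lambda=1$, Gaussian integration and \eqref{eqc} give
$$\log h=\sum_{\m\neq\mathbf 0}(-1)^{\|\m\|}c(\m)\,t^{|\m|}\,\frac{\mathbf e^{\m}}{\m!}.$$
Note that $c(\m)=1$ if $\|\m\|=1$. So $\K(h)=\sum\Omega(\m)\mathbf e^{\m}/\m!$, where $\Omega(\m)$ is the left side of \eqref{eqrecur} minus the right side. Multiplying $V$ by $\lambda$ replaces $h(t)$ by $\lambda^{-1/2}h(t/\lambda)$, so for general $\lambda$
\begin{equation}\label{eqomega}
\K(h)=\sum_{\m}\lambda^{g-1-|\m|-\|\m\|}\,\Omega(\m)\frac{\mathbf e^{\m}}{\m!}.
\end{equation}
By Proposition \ref{poly}, no negative power of $\lambda$ occurs.
\end{proof}

In top degree we recover Faber's intersection numbers, in the following form. That they follow from the Faber--Zagier relations is known; see \cite{Pi1} and the discussion in \cite{GKLS}.

\begin{corollary}\label{top}
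Let $h\in\CC[[t]]$ with $h(0)\neq0$, and let $\xi\in t^{-1}\CC[[t]]$. Then
\begin{align}
\K_{g-2}(h)&=\frac{(2g-3)!!}{2g-2}\Res_{y=0}\big(x_h^{2-2g}\,dE\big)\,\kappa_{g-2},\label{eqtop}\\
\big[\K(h)\{\xi/h\}\big]_{g-2}&=(2g-3)!!\Res_{y=0}\big(x_\xi\,x_h^{1-2g}\,dE\big)\,\kappa_{g-2}.\label{eqtop2}
\end{align}
\end{corollary}

\begin{proof}
Write $E$ as an even series in $x=x_h$. By \eqref{eqwidth}, $h$ is the series of the potential $E(x)$ at $0$, and only finitely many coefficients matter. By \eqref{eqomega} and Theorem \ref{recur}, $\K_{g-2}(h)$ is $(2g-3)!!\,\kappa_{g-2}$ times the coefficient of $x^{2g-2}$ in $E$. This is \eqref{eqtop}. For $\xi\in\CC[[t]]$, \eqref{eqtop2} follows by differentiating in the direction $\xi$. For $\xi=h/t$ both sides vanish, since $\kappa_{-1}=0$ and $x_\xi\,dE=dx_h$.
\end{proof}

\section{Relations from Bessel polynomials}\label{secbes}

Let $\Lambda=\mathbb Q[\psi,\kappa_1,\kappa_2,\dots]$ be the graded polynomial ring on these symbols. The length of $\psi^j\kappa(\m)$ is defined to be $\|\m\|$. Define
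$$\pi_*:\Lambda\to R^*(\sM_g),\qquad \pi_*(\psi^j\kappa(\m))=\kappa_{j-1}\kappa(\m),$$
$$I=\{f\in\Lambda:\ \pi_*(\psi^if)=0\text{ for all }i\geq0\}.$$
Then $I$ is a homogeneous ideal, and it contains every polynomial in the $\kappa$ classes that vanishes in $R^*(\sM_g)$.

Write $(a)_j=a(a+1)\cdots(a+j-1)$. For $\alpha\in\mathbb Z$, consider the Bessel polynomial
$$P_\alpha(t)=\sum_{j\geq0}\frac{(\alpha-j+1)_{2j}}{4^j\,j!}\,t^j .$$
We have $P_{-1-\alpha}=P_\alpha$. For $\alpha\geq0$, it has degree $\alpha$ and leading coefficient $(\half)_\alpha$. The classical formula for the Bessel function $K_{\alpha+1/2}$ reads
\begin{equation}\label{eqbessel}
\frac1{\sqrt{2\pi t}}\int_0^\infty e^{-(w^2+w^{-2}-2)/t}\,w^{2\alpha}\,dw=\frac{P_\alpha(t)}{\sqrt8}.
\end{equation}

Fix integers $\alpha_0,\dots,\alpha_n$. For nonempty $B\subset\{0,\dots,n\}$, put $\alpha_B=\sum_{a\in B}\alpha_a$ and
$$C_B(t)=t^{1-|B|}\sum_{\sP}(-1)^{|\sP|-1}(|\sP|-1)!\prod_{S\in\sP}P_{\alpha_S}(t),$$
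where $\sP$ runs over the set partitions of $B$. The relations below resemble the half-spin relations of \cite{KLLS,GKLS}. They come from the mirror potential of the equivariant projective line, whose relations were compared with those of Faber--Zagier and Pixton by Janda; see \cite{Ja}.

\begin{proposition}\label{bessel}
Each $C_B$ is a polynomial in $t$. Suppose that $D\geq0$ and
$$D+n\geq g+1,\qquad \alpha_0+\cdots+\alpha_n=D+n-2 .$$
Let $\sP$ run over the set partitions of $\{0,\dots,n\}$, and let $B_0$ denote the block containing $0$. Then $I$ contains
$$H_D(\alpha_0,\dots,\alpha_n)=\Big[\sum_{\sP}(-1)^{|\sP|-1}C_{B_0}(\psi)\prod_{B\in\sP,\ B\neq B_0}\{C_B/t\}\Big]_D .$$
\end{proposition}

\begin{proof}
Fix $i\geq0$ and consider
$$V=w^2+qw^{-2}+2\lambda\log w-\sum_{a=1}^n\epsilon_aw^{2\alpha_a}.$$
If $i\geq1$, use the amplitude $1+\epsilon_0t^{i-1}w^{2\alpha_0}$. If $i=0$, use the amplitude $1$ and subtract also $\epsilon_0w^{2\alpha_0}$ from $V$. For $\epsilon=0$ and $q\neq0$, the critical points are the roots of $w^4+\lambda w^2-q$. For a simple root $w_0$, let $T_{w_0}$ be the coefficient of $\epsilon_0\cdots\epsilon_n$ in $\K_{D+i-1}(h)$, where $h$ is the series of the critical point near $w_0$. Apply Lemma \ref{trace} on small discs around the roots. It shows that $T=\sum_{w_0}T_{w_0}$ is holomorphic in $(\lambda,q)\in\CC\times\CC^*$.

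Let $q\to0$ with $\lambda\neq0$. The roots with $w_0^2\to-\lambda$ have bounded contributions. For the other two, substitute $w=\sqrt q\,\tilde w$. Up to a constant, the unperturbed potential becomes $q\tilde w^2+\tilde w^{-2}+2\lambda\log\tilde w$, and these critical points remain nondegenerate at $q=0$. The substitution multiplies $dw$ by $\sqrt q$ and $\epsilon_a$ by $q^{\alpha_a}$. So their contributions are $O(q^{1-g+\sum\alpha_a})$, which is bounded because $\sum\alpha_a\geq g-1$. Hence $T$ extends to $\CC^2\setminus\{0\}$, and so to $\CC^2$.

Give $w,t,\lambda,q$ the weights $1,2,2,4$. Give $\epsilon_a$ the weight $2-2\alpha_a$ for $a\geq1$, and $\epsilon_0$ the weight $2-2i-2\alpha_0$. Then $h$ has weight $0$, so $T_{w_0}$ has weight
$$-2(D+i-1)-2(n+1)+2i+2\sum\alpha_a=-4 .$$
An entire function of negative weight is zero, so $T=0$. At $(\lambda,q)=(0,1)$ the roots are the fourth roots of unity, and their contributions are equal by the same homogeneity. Therefore $T_1=0$ at this point.

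By \eqref{eqbessel} and the cumulant expansion, the series at the critical point $w_\epsilon$ near $1$ satisfies, modulo the $\epsilon_a^2$,
$$\log(\sqrt8\,h)=\frac{V(w_\epsilon)-2}{t}+\sum_{B\not\ni0}\frac{C_B}{t}\prod_{a\in B}\epsilon_a+\sum_{B\ni0}t^{i-1}C_B\prod_{a\in B}\epsilon_a .$$
The left side is a power series in $t$, so the case $i=0$ shows that all $C_B$ are polynomials. Since $\kappa_{-1}=0$, we get $T_1=-8^{g-1}\pi_*(\psi^iH_D)$.
\end{proof}

We shall extract leading terms from these relations. Two elementary lemmas are needed.

\begin{lemma}\label{det}
Let $N,j\geq0$ and $\alpha\geq j+2N$ be integers. Then
$$\det_{0\leq i,r\leq N}\binom{\alpha+j+r-2i}{\alpha-i}\neq0 .$$
\end{lemma}

\begin{proof}
Taking successive differences of columns changes the $(i,r)$ entry into
$$\binom{\alpha+j-2i}{\alpha-i-r}=\frac{(\alpha+j-2i)!}{(\alpha-r)!\,(j+r)!}\prod_{m=0}^{i-1}\big(y_r-m(\alpha+j)+m^2\big),$$
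where $y_r=(\alpha-r)(j+r)$. So the determinant is a nonzero multiple of the Vandermonde determinant of $y_0,\dots,y_N$. Finally, $y_{r+1}-y_r=\alpha-j-2r-1>0$ for $r<N$.
\end{proof}

Let $\sigma_2,\sigma_3,\dots$ and $\delta_1,\delta_2,\dots$ be variables. For $b\geq2$, put
$$z_b(\sigma,\delta)=\sigma_b+\sum_{j\geq2}\frac{(\half)_{b+j-1}}{j!}\sum_{b_1+\cdots+b_j=b}\delta_{b_1}\cdots\delta_{b_j}.$$

\begin{lemma}\label{degree}
Let $\chi(z_2,z_3,\dots)$ be a nonzero polynomial, homogeneous of degree $l$, and of pure weight $\rho$ when $z_b$ has weight $b$. Then $F=\chi(z(\sigma,\delta))$ has total degree at least $2l$. If its total degree is $2l$, then $\chi$ is a multiple of $z_2^l$.
\end{lemma}

\begin{proof}
The part of degree $2l$ of $F|_{\sigma=0}$ is obtained by substituting for $z_b$ a fixed nonzero multiple of the coefficient of $Z^b$ in $(\sum\delta_aZ^a)^2$. Every complex power series of order exactly two is a square, so this part is nonzero.

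We prove the second statement by induction on $l$, the case $l=0$ being trivial. Let $z_c$ be the last variable that occurs in $\chi$, and suppose $c\geq3$. Write $\chi_a=\partial\chi/\partial z_a$. Since $z_b(\sigma,\delta)$ does not involve $\delta_{c-1}$ for $b<c$,
$$\frac{\partial F}{\partial\delta_{c-1}}=(\half)_{c+1}\,\delta_1\,\chi_c(z(\sigma,\delta)).$$
So $\chi_c(z(\sigma,\delta))$ has degree at most $2l-2$. By induction, $\chi_c$ is a nonzero multiple of $z_2^{l-1}$. In particular $\rho=2l+c-2$.

Set all variables except $\delta_1$ to zero. Then $z_b=z_b^*\delta_1^b$ with $z_b^*>0$, and
$$F=\chi(z^*)\,\delta_1^{\rho},\qquad \partial F/\partial\sigma_a=\chi_a(z^*)\,\delta_1^{\rho-a}.$$
The degree bound gives $\chi(z^*)=0$, and $\chi_a(z^*)=0$ for $a\leq c-2$. Evaluating the Euler identity
$$\sum_a(a-c+1)z_a\chi_a=\big(\rho-(c-1)l\big)\chi$$
at $z^*$ now gives $z_c^*\chi_c(z^*)=0$, a contradiction.
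\end{proof}

\begin{proposition}\label{bound}
Let $l\geq1$. Let $\Phi$ be a nonzero linear form on $\Lambda^D$ that vanishes on $I$ and on all monomials of length less than $l$. Then $D+2l\leq g$. If $D+2l=g$, then $\Phi(\psi^{D-l}\kappa_1^l)\neq0$, so $\Phi$ is unique up to a scalar.
\end{proposition}

\begin{proof}
Call $|\m|+\|\m\|$ the \emph{level} of $\psi^j\kappa(\m)$. Let $\rho$ be the least level of a monomial on which $\Phi$ is nonzero. Put
$$\chi^{(k)}=\frac1{k!}\sum_{\substack{b_1+\cdots+b_k=\rho\\ b_a\geq2}}\Phi\big(\psi^{D-\rho+k}\kappa_{b_1-1}\cdots\kappa_{b_k-1}\big)\,z_{b_1}\cdots z_{b_k},$$
with $\chi^{(k)}=0$ if $D-\rho+k<0$. Let $l_0$ and $l_1$ be the least and greatest $k$ with $\chi^{(k)}\neq0$. Then $l\leq l_0\leq l_1$. Put
$$N=l_1-l_0,\qquad j=D-\rho+l_0\geq0 .$$
Note that $j+N\leq D$.

\emph{Step 1: leading terms.} Let
\begin{equation}\label{eqn}
n\geq\max\{2l_1,\ g+1-D+N\}.
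\end{equation}
Take positive integers $b_1,\dots,b_n$ with sum $\rho$. Declare each index $a\geq1$ to be either \emph{positive}, with $\alpha_a=b_a$, or \emph{negative}, with $\alpha_a=-1-b_a$. Call a nonempty $B\subset\{1,\dots,n\}$ \emph{good} if it is a singleton or consists of negative indices. Write $b_B=\sum_{a\in B}b_a$.

The degree of $P_{\alpha_B}$ is at most $b_B+|B|-1$, with equality exactly when $B$ is good. Hence a partition of $B$ into $r$ blocks contributes degree at most $b_B+1-r$ to $C_B$. So $\deg C_B\leq b_B$, and the coefficient of $t^{b_B}$ is $(\half)_{b_B+|B|-1}$ if $B$ is good and zero otherwise.

Put $\alpha=D+n-2-\sum_{a\geq1}\alpha_a$. By \eqref{eqn} and Proposition \ref{bessel},
$$\Phi\big(\psi^iH_{D-i}(\alpha-i,\alpha_1,\dots,\alpha_n)\big)=0,\qquad 0\leq i\leq N .$$
All monomials here have level at most $\rho$. Level $\rho$ occurs only if $B_0=\{0\}$ and every other block $B$ is good, has $b_B\geq2$, and contributes $\kappa_{b_B-1}$. Therefore
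\begin{equation}\label{eqsys}
\sum_{r=0}^N(-1)^r\big([t^{j+r-i}]P_{\alpha-i}\big)\,X_{l_0+r}=0,\qquad0\leq i\leq N,
\end{equation}
where
$$X_k=\sum_{\sP}\Phi\Big(\psi^{D-\rho+k}\prod_{B\in\sP}(\half)_{b_B+|B|-1}\,\kappa_{b_B-1}\Big)$$
and $\sP$ runs over the partitions of $\{1,\dots,n\}$ into $k$ good blocks with $b_B\geq2$.

\emph{Step 2: $X_{l_1}=0$.} If all indices are positive, this is clear, since $n>l_1$. Otherwise $\sum_{a\geq1}\alpha_a\leq\rho-3$, so
$$\alpha-j\geq n+1-l_0\geq2l_1+1-l_0>2N .$$
In this case
$$[t^{j+r-i}]P_{\alpha-i}=\frac{4^i(\alpha-i)!}{4^{j+r}(\alpha-j-r)!}\binom{\alpha+j+r-2i}{\alpha-i},$$
both sides being zero if $i>j+r$. By Lemma \ref{det}, the system \eqref{eqsys} has only the zero solution.

\emph{Step 3: conclusion.} In $F=\chi^{(l_1)}(z(\sigma,\delta))$, make the invertible linear change of variables $\sigma_b=(\half)_b(\delta_b^++\delta_b)$ for $b\geq2$. Differentiate $F$ with respect to $\delta^+_{b_a}$ for each positive index $a$, and with respect to $\delta_{b_a}$ for each negative one. By the chain rule, the value at the origin is $X_{l_1}$. As $F$ has pure weight $\rho$, Step 2 shows that $F$ has no terms of any degree $n$ satisfying \eqref{eqn}. Together with Lemma \ref{degree}, this gives
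$$2l_1\leq\deg F\leq g-D+l_1-l_0 .$$
Hence $2l\leq l_0+l_1\leq g-D$. If $2l=g-D$, then $l_0=l_1=l$ and $\deg F=2l$. By Lemma \ref{degree}, $\chi^{(l)}$ is then a nonzero multiple of $z_2^l$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

We first use the top intersections to show that Proposition \ref{bound} is sharp.

\begin{proposition}\label{exist}
Let $1\leq l\leq D$ and $D+2l\leq g$. There is a linear form $\Phi^*$ on $\Lambda^D$ that vanishes on $I$ and on all monomials of length less than $l$, and such that $\Phi^*(\kappa(\m))\neq0$ whenever $|\m|=D$ and $\|\m\|=l$.
\end{proposition}

\begin{proof}
Put $k=g-1-D\geq2l-1$. Let $h=\exp(-\sum_{a\geq1}s_at^a)$, so that $\K(h)=\sum\kappa(\m)\mathbf s^{\m}/\m!$; we also regard this as a series over $\Lambda$. Use $x=x_h$ as the coordinate, put $\partial=x\,d/dx$, and let $\langle f\rangle$ be the coefficient of $x^{2g-2}$ in $f$. Put $r_j=x_{t^jh}/x$. For $j\geq0$ this is an even power series in $x$ with coefficients in $\mathbb Q[\mathbf s]$, and
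$$r_0=1,\qquad(1+\partial)r_j=r_{j-1}\,\partial E .$$
Let $u=r_1$ and $S=2r_2-u^2$, with weights $1$ and $2$. Then
\begin{equation}\label{equS}
\partial E=u+\partial u,\qquad(1+\partial)S=u^2 .
\end{equation}

\emph{Step 1: a supply of linear forms.} Call an expression $\sB(\zeta)$, linear in an even series $\zeta$, \emph{admissible} if there is a linear form $\Phi$ on $\Lambda^D$, vanishing on $I$, with
\begin{equation}\label{eqadm}
\Phi\big(\psi^j\K_{D-j}(h)\big)=\sB(r_j),\qquad0\leq j\leq D .
\end{equation}
Let $\tilde h=1+\beta_1t+\beta_2t^2$ and $i\in\{0,1\}$. Apply \eqref{eqtop2} to $h\tilde h$ and $\xi=t^{i+j-1}h$. This gives
$$\Big[\pi_*\Big(\psi^j\K(h)\,\frac{\psi^i\K(\tilde h)}{\tilde h(\psi)}\Big)\Big]_{g-2}
=(2g-3)!!\,\Big\langle\frac{r_{i+j-1}\,\partial E}{(1+\beta_1r_1+\beta_2r_2)^{2g-1}}\Big\rangle\,\kappa_{g-2}.$$
Compare coefficients of $\beta_1^a\beta_2^b$ with $a+2b+i=k$. The corresponding coefficient of $\psi^i\K(\tilde h)/\tilde h(\psi)$ is some $\Theta\in\Lambda^k$. The linear form $f\mapsto\pi_*(f\Theta)/\kappa_{g-2}$ is defined, since $\kappa_{g-2}\neq0$, and it vanishes on $I$. So the expressions
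\begin{equation}\label{eqtwo}
\langle(\zeta+\partial\zeta)\,Q\rangle\qquad\text{and}\qquad\langle\zeta\,\tilde Q\,\partial E\rangle
\end{equation}
are admissible for all polynomials $Q,\tilde Q$ in $u,S$ of weights $k$ and $k-1$.

Using \eqref{equS} and $\langle\partial f\rangle=(2g-2)\langle f\rangle$, we find for $a+2b=k$
\begin{multline*}
\langle(\zeta+\partial\zeta)u^aS^b\rangle+a\langle\zeta u^{a-1}S^b\,\partial E\rangle\\
=(2g-1+a+b)\langle\zeta u^aS^b\rangle-b\langle\zeta u^{a+2}S^{b-1}\rangle .
\end{multline*}
By induction on $b$, $\langle\zeta Q\rangle$ is admissible for every $Q$ of weight $k$. By \eqref{eqtwo}, so is $\langle(\partial\zeta)Q\rangle$.

\emph{Step 2: coordinates.} Define $\gamma_b$ and $Y$ by
$$u^2=\frac{x^4}9\Big(1+\sum_{b\geq1}\gamma_bx^{2b}\Big),\qquad
Y=u^2-5S=\frac{x^4}9\sum_{b\geq1}\theta_b\gamma_bx^{2b},$$
where $\theta_b=2b/(2b+5)$ by \eqref{equS}. To first order in $\mathbf s$ we have $E=x^2/2+\sum s_bx^{2b+2}/(2b+1)!!$, and so
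$$\gamma_b=\frac{12(b+1)}{(2b+3)!!}\,s_b+\text{terms of higher order in }\mathbf s .$$
In view of \eqref{eqadm}, it suffices to find an admissible $\sB$ with two properties:
\begin{enumerate}
\item[i)] for every $m\geq0$, the polynomial $\sB(x^{2m})$ in the $\gamma_b$ has no terms of degree less than $l$;
\item[ii)] every monomial $\gamma_{b_1}\cdots\gamma_{b_l}$ with $\sum b_a=D$ occurs in $\sB(1)$.
\end{enumerate}
If $k\geq2l$, then $\sB(\zeta)=\langle\zeta u^{k-2l}Y^l\rangle$ has both.

\emph{Step 3: the case $k=2l-1$.} Take
$$\sB(\zeta)=\sum_{i=0}^{l-1}(-1)^i\binom{k/2}{i}\big\langle\big((2D+5i)\zeta-\partial\zeta\big)u^{k-2i}Y^i\big\rangle .$$
The polynomial $\sB(x^{2m})$ involves only monomials $\gamma_{b_1}\cdots\gamma_{b_n}$ with $\sum b_a=D-m$. Its derivative at the origin with respect to $\gamma_{b_1},\dots,\gamma_{b_n}$ is
\begin{equation}\label{eqder}
3^{-k}\,n!\binom{k/2}{n}\sum_{i=0}^{l-1}(-1)^i\Big(2\sum_ab_a+5i\Big)\,\mathsf e_i(\theta_{b_1},\dots,\theta_{b_n}),
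\end{equation}
where $\mathsf e_i$ is the $i$-th elementary symmetric function. The same sum taken over all $0\leq i\leq n$ equals
$$\prod_a(1-\theta_{b_a})\cdot\sum_a\Big(2b_a-\frac{5\theta_{b_a}}{1-\theta_{b_a}}\Big)=0 .$$
So \eqref{eqder} vanishes for $n<l$. For $n=l$ and $m=0$, the sum in \eqref{eqder} equals $(-1)^{l-1}(2D+5l)\prod\theta_{b_a}\neq0$, and $\binom{k/2}{l}\neq0$ because $k$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=|\m|$ and $\ell=\|\m\|$. The case $\ell=0$ is trivial, so let $\ell\geq1$.

Suppose $d+2\ell\leq g$, and take $\Phi^*$ from Proposition \ref{exist} with $(D,l)=(d,\ell)$. It vanishes on all relations among $\kappa$ classes and on all shorter monomials, but not on $\kappa(\m)$. So $\kappa(\m)$ is not reducible.

Suppose $d+2\ell>g$. If $\ell=1$, then $\kappa(\m)=0$ by Theorem \ref{recur}. Let $\ell\geq2$, and let $\varphi$ be a linear form on $R^d(\sM_g)$ that vanishes on all monomials of length less than $\ell$. We must show that $\varphi=0$. Put
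$$D=d+1,\qquad l=\ell-1,\qquad\Phi=\varphi\circ\pi_* .$$
Then $\Phi$ is a linear form on $\Lambda^D$ that vanishes on $I$ and on monomials of length less than $l$, and $D+2l\geq g$.

If $D+2l>g$, then $\Phi=0$ by Proposition \ref{bound}. If $D+2l=g$, the same proposition shows that $\Phi$ is a multiple of the form $\Phi^*$ of Proposition \ref{exist}. But $\Phi$ vanishes on every monomial not involving $\psi$, since $\kappa_{-1}=0$, whereas $\Phi^*$ does not. So again $\Phi=0$. As $\pi_*$ is surjective, $\varphi=0$.
\end{proof}

Corollary \ref{span} follows. By repeated reduction, $R^d(\sM_g)$ is spanned by monomials whose length satisfies $\ell\leq d$ and $d+2\ell\leq g$, and a monomial of the greatest such length is not reducible. These inequalities force $3\ell\leq g$, and both hold for $\kappa_1^{\lfloor g/3\rfloor}$.

\begin{example}
From \eqref{eqc} we get $c(2,0,\dots)=32/3$ and $c(3,0,\dots)=352$. Theorem \ref{recur} therefore gives
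$$\kappa_1^3=32\,\kappa_1\kappa_2-352\,\kappa_3\qquad\text{for all }g\leq6 .$$
This agrees with Faber's relations $2304\,\kappa_3=5\kappa_1^3$ and $2304\,\kappa_1\kappa_2=127\kappa_1^3$ in genus $6$ \cite{Fa}. They also show that $\kappa_1\kappa_2=\frac{127}5\kappa_3$ in genus $6$, a reduction predicted by Theorem \ref{main} but lying outside the range \eqref{eqklls}.
\end{example}

\begin{remark}
For $g\geq3$, Corollary \ref{span} shows that $R^{g-3}(\sM_g)$ is spanned by $\kappa_{g-3}$. Since $\kappa_1^{g-2}\neq0$ by the Faber--Zagier formula \cite{Fa}, multiplication by $\kappa_1$ is injective on this space. So the convolution relation in $R^{g-3}(\sM_g)$ of \cite[Proposition 5.1]{LX} holds without the perfect pairing hypothesis made there.
\end{remark}

\begin{remark}
Outside the range \eqref{eqklls} we have no closed formula for the reductions. However, the proof applies unchanged to the quotient of $\mathbb Q[\kappa_1,\kappa_2,\dots]$ by the ideal of Faber--Zagier relations. So every reduction in Theorem \ref{main} can be computed from these relations by linear algebra.
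\end{remark}

\begin{thebibliography}{99}

\bibitem{Fa} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Aspects Math. E33, Vieweg, 1999, 109--129.

\bibitem{Fa2} C. Faber, \emph{A non-vanishing result for the tautological ring of $\mathcal M_g$}, arXiv:math/9711219.

\bibitem{GKLS} E. Garcia-Failde, R. Kramer, D. Lewa\'nski and S. Shadrin, \emph{Half-spin tautological relations and Faber's proportionalities of kappa classes}, SIGMA \textbf{15} (2019), 080.

\bibitem{Io} E. Ionel, \emph{Relations in the tautological ring of $\mathcal M_g$}, Duke Math. J. \textbf{129} (2005), 157--186.

\bibitem{Ja} F. Janda, \emph{Frobenius manifolds near the discriminant and relations in the tautological ring}, Lett. Math. Phys. \textbf{108} (2018), arXiv:1505.03419.

\bibitem{KLLS} R. Kramer, F. Labib, D. Lewa\'nski and S. Shadrin, \emph{The tautological ring of $\mathcal M_{g,n}$ via Pandharipande--Pixton--Zvonkine $r$-spin relations}, Algebr. Geom. \textbf{5} (2018), arXiv:1703.00681.

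\bibitem{LX} K. Liu and H. Xu, \emph{Computing top intersections in the tautological ring of $\mathcal M_g$}, arXiv:1001.4498.

\bibitem{Lo} E. Looijenga, \emph{On the tautological ring of $\mathcal M_g$}, Invent. Math. \textbf{121} (1995), 411--419.

\bibitem{Mo} S. Morita, \emph{Generators for the tautological algebra of the moduli space of curves}, Topology \textbf{42} (2003), 787--819.

\bibitem{Pa} R. Pandharipande, \emph{The $\kappa$ ring of the moduli of curves of compact type}, Acta Math. \textbf{208} (2012), 335--388.

\bibitem{PP} R. Pandharipande and A. Pixton, \emph{Relations in the tautological ring of the moduli space of curves}, Pure Appl. Math. Q. \textbf{17} (2021), arXiv:1301.4561.

\bibitem{Pi1} A. Pixton, \emph{The tautological ring of the moduli space of curves}, Ph.D. thesis, Princeton University, 2013.

\bibitem{Pi2} A. Pixton, \emph{The tautological ring of $\mathcal M_{25}$ is not Gorenstein}, arXiv:2609.15949.

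\end{thebibliography}

\end{document}
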